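\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Q}{\mathbb Q}
\newcommand{\NE}{\overline{\rm NE}}
\DeclareMathOperator{\sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\title{Foliation adjunction and the cone theorem via Wronskians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E30, 37F75}

\begin{document}

\setcounter{tocdepth}{1}

\begin{abstract}
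We give elementary proofs of the adjunction theorems of Cascini and Spicer
and of their cone theorem for foliations of rank one. Wronskians yield both
the effectivity of the different and the extremal rational curves, so that
bend and break is not needed.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The aim of this note is to give short proofs of the main results of
\cite{CS25}: foliation adjunction, both as a formula and as a comparison of
singularities, and the cone theorem in rank one.

Adjunction for curves on a foliated surface is classical, see \cite{Bru15},
and cases in higher dimension were treated in \cite{AD14} and \cite{Spi20},
among other places. The general formula is
\cite[Proposition-Definition 3.7]{CS25}. Put $\epsilon(D)=0$ if a prime
divisor $D$ is invariant and $\epsilon(D)=1$ if it is not.

\begin{theorem}[cf. Theorem \ref{t_adj}]\label{i_adj}
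Let $\cF$ be a foliation on a normal variety $X$, let $D$ be a prime divisor
with normalisation $n\colon S\to D$ and let $\Delta\ge0$ be a $\Q$-divisor
with $D\not\subset\Supp\Delta$. Suppose that $K_\cF+\Delta$ and
$\epsilon(D)D$ are $\Q$-Cartier.

Then there are a canonical foliation $\cF_S$ and a canonical $\Q$-divisor
$\Diff_S(\cF,\Delta)\ge0$ on $S$ with
\[
n^*(K_\cF+\Delta+\epsilon(D)D)\sim_\Q K_{\cF_S}+\Diff_S(\cF,\Delta).
\]
\end{theorem}

The point is effectivity. The argument of \cite{CS25} lifts tensor powers of
Pfaff fields from $D$ to $S$, building on \cite{Sei66} and \cite{ADK08} and
using completions and cyclic covers (see also Section \ref{s_remark}).
We instead restrict one Wronskian to $D$ and let its size tend to infinity.

The comparison of singularities is \cite[Theorems 1.1 and 3.16]{CS25}:

\begin{theorem}[cf. Theorem \ref{t_sing}]
In Theorem \ref{i_adj}, suppose that $D$ is not invariant and that
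$(\cF,D+\Delta)$ is canonical (resp. log canonical).

Then so is $(\cF_S,\Diff_S(\cF,\Delta))$.
\end{theorem}

Here the substitution $x=uy^N$ replaces an induction on orders of tangency
and the local study of the different. It also shows that every discrepancy
on $S$ is a discrepancy on $X$.

\medskip

We then turn to the cone theorem, which goes back to Bogomolov and McQuillan
\cite{BM16}, \cite{McQ05}, and which was proved for pairs in
\cite[Theorems 1.2 and 4.8]{CS25}.

\begin{theorem}[cf. Theorem \ref{t_cone}]
Let $(\cF,\Delta)$ be a log canonical foliated pair of rank one on a normal
projective variety $X$. Suppose that $\Delta\ge 0$ and that $K_\cF$ and
$\Delta$ are $\Q$-Cartier.

Then
\[
\NE(X)=\NE(X)_{K_\cF+\Delta\ge0}+\sum_i\mathbb R_+[C_i]
\]
for countably many invariant rational curves $C_i$ which satisfy
$0<-(K_\cF+\Delta)\cdot C_i\le2$.
\end{theorem}

As in \cite{CS25}, the full statement allows arbitrary singularities. The
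bound there is $2\dim X$. The bound $2$ appears in the recent work of Li
\cite{Li26}, who extends the strategy of \cite{CS25} to generalised pairs,
which we do not consider. That strategy uses Birkar's form of Nakamaye's
theorem, germs of invariant analytic surfaces on birational models,
inversion of adjunction, and foliated bend and break, hence reduction modulo
$p$. We use none of these. We differentiate equations of divisors along
$\cF$ to find an invariant subvariety on which a given extremal ray is
non-negative against effective divisors. A single Wronskian inequality then
shows that the leaves in this subvariety are algebraic and span the ray.

\medskip

Several ingredients have earlier sources. Wronskians of linear systems along
a vector field are the extactic divisors studied by Pereira \cite{Per01} to
detect first integrals. Etesse \cite{Ete21} uses them to relate algebraicity
of leaves to pseudo-effectivity of $K_\cF$; this is the closest precedent for
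Proposition \ref{p_leaves}, where we extract in addition the numerical class
of the leaves. Lowering multiplicities by differentiation is a familiar
device, see for instance \cite{EKL95}. That nilpotent singularities are not
log canonical is \cite[Fact I.ii.4]{MP13}, and a proof by a weighted blow up
is given in \cite[\S3]{CS26}; we include a variant which also handles the
boundary. The use of the linear part of $\cF$ along its singular locus comes
from \cite[\S4.1]{BM16}. For a different construction of rational curves in
characteristic zero, by jets and for $K_X$, see \cite{DGG26}.

\section{Preliminaries}

We work with varieties over an algebraically closed field $k$ of
characteristic zero. Subvarieties are closed and integral.

\subsection{Foliations and discrepancies}
Let $X$ be a normal variety. A {\bf rational $q$-vector field} is an element
$\theta\in\bigwedge^q\Der_kk(X)$. We write $\theta(f_1,\dots,f_q)$ for its
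value on $df_1\wedge\dots\wedge df_q$, and $\iota$ for contraction. If
$\theta\neq0$ and $E$ is a prime divisor on a normal birational model $Y$ of
$X$, then $\ord_E\theta$ is the order of $\theta$ along $E$ as a rational
section of $\bigwedge^qT_Y$. We put
\[
K_\theta\coloneqq-\sum_{E\subset X}(\ord_E\theta)E .
\]
Let $V\subset X$ be a subvariety contained in no polar divisor of $\theta$.
By normality $\theta$ maps $\cO_{X,V}^q$ to $\cO_{X,V}$. We call $\theta$
{\bf tangent} to $V$ if $\theta(f_1,\dots,f_q)$ vanishes on $V$ whenever one
of the $f_i\in\cO_{X,V}$ does. It then induces a rational $q$-vector field
$\theta|_V$ on $V$.

A {\bf foliation} $\cF$ of rank $r$ is a saturated rank $r$ subsheaf
$T_\cF\subset T_X$ closed under Lie bracket. It is determined by its generic
stalk. If $\theta$ spans $\bigwedge^rT_\cF$ at the generic point, we say that
$\theta$ {\bf defines} $\cF$, and then $K_\cF\sim K_\theta$. A subvariety is
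{\bf invariant} if, at its generic point, $T_\cF$ is locally free and
preserves its ideal. Thus a prime divisor $E$ with uniformiser $y$ is
invariant if and only if $\iota_{dy}(y^{-\ord_E\theta}\theta)$ vanishes along
$E$.

If $K_\cF+\Delta$ is $\Q$-Cartier, the {\bf discrepancy} of a prime divisor
$E$ over $X$ is
\begin{equation}\label{e_disc}
a(E,\cF,\Delta)=-\ord_E\theta-\ord_E(K_\theta+\Delta).
\end{equation}
A {\bf non-log canonical centre} is the centre on $X$ of some $E$ with
$a(E,\cF,\Delta)<-\epsilon(E)$, and the pair is {\bf log canonical} if there
is none. It is {\bf canonical} (resp. {\bf terminal}, {\bf log terminal}) if
every exceptional $E$ has discrepancy $\ge0$ (resp. $>0$, $>-\epsilon(E)$).

\subsection{Wronskians}
For a derivation $\delta$ of a field $K\supset\Q$, set
\[
\Wr_\delta(f_1,\dots,f_N)\coloneqq\det(\delta^{i-1}f_j)_{1\le i,j\le N}.
\]
Recall that this is non-zero exactly when the $f_j$ are linearly independent
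over the field $\ker\delta$ \cite[Lemma 1.12]{PS03}.

\begin{lemma}\label{l_wr}
Let $u,c,t\in K$. Then the following hold:
\begin{enumerate}
\item $\Wr_{u\delta}(cf_1,\dots,cf_N)=c^Nu^{\binom N2}\Wr_\delta(f_1,\dots,f_N)$.
\item $\Wr_\delta(1,t,\dots,t^{N-1})=(\delta t)^{\binom N2}\prod_{j<N}j!$
if $\delta t\neq0$.
\item Suppose that $K=k(X)$ with $X$ normal, that $\delta\ne0$ is a rational
vector field and that $L$ is a divisor with $\dv f_j+L\ge0$ for all $j$. If
$\omega=\Wr_\delta(f_1,\dots,f_N)$ is non-zero, then
\[
\dv\omega+NL+\tbinom N2K_\delta\ge0.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
By the Leibniz rule, $(u\delta)^i(cf)$ equals $cu^i\delta^if$ plus a
combination of lower derivatives of $f$ whose coefficients do not depend on
$f$. This gives (1). For (2), we may assume by (1) that $\delta t=1$, and
then the matrix is triangular. For (3), fix a prime divisor and let $c$ and
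$u$ be local equations of $L$ and $K_\delta$ at its generic point. The left
hand side of (1) is regular there.
\end{proof}

\section{Adjunction}

\subsection{Restricting vector fields to a normalisation}

\begin{proposition}\label{p_lift}
Let $X$ be a normal variety, let $V$ be a subvariety with normalisation
$n\colon S\to V$ and let $M$ be a $\Q$-Cartier $\Q$-divisor with
$V\not\subset\Supp M$. Let $\theta$ be a rational $q$-vector field with
$K_\theta\le M$. Suppose that $\theta$ is tangent to $V$ and that
$\theta_S\coloneqq\theta|_V$ is non-zero.

Then $K_{\theta_S}\le n^*M$ on $S$.
\end{proposition}
\begin{proof}
Fix a prime divisor $P\subset S$ and let $\mu$ be its coefficient in $n^*M$.
We must show that $\ord_P\theta_S+\mu\ge0$. We may assume that $X=\Spec A$
and $mM=\dv h$ for some $m>0$. If $\omega\in k(X)^*$ and $e\in\mathbb N$
satisfy $\dv\omega+eM\ge0$, then $\omega^mh^e\in A$, and so
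\begin{equation}\label{e_fun}
\ord_P(\omega|_V)+e\mu\ge0 .
\end{equation}
This settles the case $q=0$, so let $q\ge1$.

Choose $z_i\in A$ which restrict to a transcendence basis of $k(P)$, and
$y\in\cO(S)$ with $\ord_Py=1$. Then $dy$ and the $dz_i$ form a basis of
$\Omega^1_S$ at the generic point of $P$. Hence
$\ord_P\theta_S=\ord_P\theta_S(t,a_2,\dots,a_q)$ for some $t\in\cO(S)$ and
$a_2,\dots,a_q\in A$. The vector field
$\delta\coloneqq\theta(\,\cdot\,,a_2,\dots,a_q)$ is tangent to $V$, and
$K_\delta\le M$.

Since $n$ is finite and birational, there is $0\neq c\in\cO(V)$ with
$c\,\cO(S)\subset\cO(V)$. Lift $ct^j$ to $f_j\in A$ and put
$\omega\coloneqq\Wr_\delta(f_0,\dots,f_{N-1})$. By Lemma \ref{l_wr},
\[
\omega|_V=c^N(\delta t)^{\binom N2}\prod_{j<N}j!
\qquad\text{and}\qquad \dv\omega+\tbinom N2M\ge0 .
\]
Thus \eqref{e_fun} reads
\[
N\ord_Pc+\tbinom N2(\ord_P\theta_S+\mu)\ge0 ,
\]
and we conclude by letting $N\to\infty$.
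\end{proof}

\subsection{The different}\label{s_diff}
Let $\cF$ be a foliation of rank $r$ on a normal variety $X$ and let $D$ be a
prime divisor with normalisation $n\colon S\to D$. Write
$\epsilon=\epsilon(D)$ and let $x$ be a uniformiser of $\cO_{X,D}$. At the
generic point of $D$, the sheaf $T_\cF$ is a direct summand of $T_X$. Choose
a basis $\partial_1,\dots,\partial_r$ of it, such that if $\epsilon=1$ then
$\partial_1x=1$ and $\partial_ix=0$ for $i>1$. The sections of $T_\cF$
tangent to $D$ form a Lie algebra, whose image in $\Der_kk(S)$ has basis
$\partial_i|_D$, $i>\epsilon$. This image is the generic stalk of the
{\bf restricted foliation} $\cF_S$, of rank $r-\epsilon$. Put
\[
\theta\coloneqq x^\epsilon\,\partial_1\wedge\dots\wedge\partial_r,
\qquad
\theta_S\coloneqq
\begin{cases}\theta|_D&\text{if }\epsilon=0,\\
(\iota_{dx/x}\theta)|_D&\text{if }\epsilon=1.\end{cases}
\]
Then $\theta_S$ defines $\cF_S$. If $\epsilon=1$, then $\theta$ vanishes
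along $D$, so $\theta_S$ does not change if we add to $dx/x$ a form which is
regular along $D$.

Let $\Delta$ be a $\Q$-divisor with $D\not\subset\Supp\Delta$. Then $D$ is
not a component of
\[
M\coloneqq K_\theta+\Delta+\epsilon D .
\]
Suppose that $M$ is $\Q$-Cartier outside a closed set $Z$ such that $Z\cap D$
has codimension at least two in $D$. We define $n^*M$ by pulling back away
from $Z$ and taking the closure, and we define the {\bf different} by
\begin{equation}\label{e_diff}
\Diff_S(\cF,\Delta)\coloneqq n^*M-K_{\theta_S}.
\end{equation}
Other choices multiply $\theta$ by a unit $u\in\cO_{X,D}$. This subtracts
$\dv(u|_S)$ from both terms, so the different is canonical. It is the divisor
of the restricted Pfaff field $\theta_S$, viewed as taking values in $n^*M$,
and hence it is the different of \cite{CS25}.

\begin{theorem}\label{t_adj}
With notation as above, suppose that $\Delta\ge0$ and that $K_\cF+\Delta$ and
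$\epsilon D$ are $\Q$-Cartier on $X\setminus Z$.

Then $\Diff_S(\cF,\Delta)\ge0$ and
\[
n^*(K_\cF+\Delta+\epsilon D)\sim_\Q K_{\cF_S}+\Diff_S(\cF,\Delta).
\]
\end{theorem}
\begin{proof}
The formula is \eqref{e_diff}. Effectivity may be checked locally on
$X\setminus Z$. If $\epsilon=0$, apply Proposition \ref{p_lift} to $\theta$.
If $\epsilon=1$, we may assume that $mD=\dv\phi$ with $m>0$, and we put
$\theta'\coloneqq\frac1m\iota_{d\phi/\phi}\theta$. Then
$K_{\theta'}\le K_\theta+D\le M$. Since $\frac1md\phi/\phi-dx/x$ is regular
along $D$, the field $\theta'$ is tangent to $D$ and $\theta'|_D=\theta_S$.
Now apply Proposition \ref{p_lift} to $\theta'$.
\end{proof}

\subsection{Comparison of singularities}

\begin{theorem}\label{t_sing}
With notation as in Section \ref{s_diff}, suppose that $D$ is not invariant
and that $K_\cF+D+\Delta$ is $\Q$-Cartier. Let
$\Delta_S\coloneqq\Diff_S(\cF,\Delta)$.

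Then for every prime divisor $P$ over $S$ there is an exceptional prime
divisor $E$ over $X$ with
\[
a(E,\cF,D+\Delta)=a(P,\cF_S,\Delta_S)\qquad\text{and}\qquad
\epsilon(E)=\epsilon(P).
\]
In particular, if $(\cF,D+\Delta)$ is canonical (resp. log canonical,
terminal, log terminal), then so is $(\cF_S,\Delta_S)$.
\end{theorem}
\begin{proof}
The divisor $P$ appears on the blow up of some ideal of $\cO_D$. Blowing up
the preimage of this ideal in $\cO_X$ and taking an embedded resolution, we
get a smooth model $Y$ of $X$ on which the strict transform $D_Y$ of $D$ is
smooth and contains $P$ as a divisor. At a general point $p\in P$ choose
local coordinates $x,y,z=(z_1,z_2,\dots)$ with $D_Y=\{x=0\}$ and
$P=\{x=y=0\}$. After multiplying $\theta$ by a unit of $\cO_{X,D}$, we may
assume that $\theta/x$ is regular at $p$. Expanding in power series, write
\[
\theta=x\partial_x\wedge\alpha(x,y,z)+x\beta(x,y,z),
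\]
where $\alpha$ and $\beta$ do not involve $\partial_x$. Then
$\theta_S=\alpha(0,y,z)$. Let $c\coloneqq\ord_P\theta_S$.

For $N\gg0$, consider the chart $x=uy^N$ of the blow up of $(x,y^N)$. It is
smooth with coordinates $u,y,z$, and $E\coloneqq\{y=0\}$ is an exceptional
prime divisor. In this chart $x\partial_x$ becomes $u\partial_u$ and
$\partial_y$ becomes $\partial_y-Nuy^{-1}\partial_u$. Therefore
\[
\theta\equiv u\partial_u\wedge\theta_S \pmod{y^{N-1}}.
\]
As $N-1>c$, we get $\ord_E\theta=c$. Moreover $\iota_{dy}(y^{-c}\theta)$
vanishes along $E$ if and only if $\iota_{dy}(y^{-c}\theta_S)$ vanishes along
$P$. Thus $\epsilon(E)=\epsilon(P)$.

Near $p$, a positive multiple of the pullback of $M$ is $\dv(h_1/h_2)$, where
the $h_i$ are regular and not divisible by $x$. Since
$h_i(uy^N,y,z)\equiv h_i(0,y,z)$ modulo $y^N$, we have
$\ord_EM=\ord_Pn^*M$ for $N\gg0$. By \eqref{e_disc} and \eqref{e_diff}, both
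discrepancies are equal to $-c-\ord_Pn^*M$.
\end{proof}

\subsection{An additional remark}\label{s_remark}
The normal ambient variety is essential in Proposition \ref{p_lift}. Let
$A=k[t^2,t^3]$. Derivatives of elements of $A$ are divisible by $t$, so
$da\otimes db\otimes dc\mapsto a'b'c'/t$ defines a morphism
$(\Omega^1_A)^{\otimes3}\to A$. It sends $dt^{\otimes3}$ to $1/t$, and so does
not lift to $k[t]$. Thus the lifting statement
\cite[Proposition 3.1]{CS25}, as formulated in the arXiv version for
arbitrary reduced schemes, needs a further hypothesis. Theorem \ref{t_adj}
shows that the adjunction formula is not affected.

\section{The cone theorem in rank one}

In this section $X$ is a normal projective variety, $\cF$ is a rank one
foliation on $X$, and $\Delta\ge0$ is a $\Q$-divisor. We assume that $K_\cF$
and $\Delta$ are $\Q$-Cartier. We start with the result which takes the place
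of bend and break.

\begin{proposition}\label{p_leaves}
Let $\delta$ be a rational vector field defining $\cF$ and let
$V\not\subset\Supp K_\delta$ be a subvariety such that $\delta$ is tangent to
$V$ and $\delta|_V\neq0$. Let $\alpha$ span an extremal ray $R$ of $\NE(X)$.
Suppose that $K_\cF\cdot\alpha<0$, and that $G\cdot\alpha\ge0$ for every
effective Cartier divisor $G$ on $X$ which does not contain $V$.

Then a general point of $V$ lies on an invariant rational curve $C$ with
$[C]\in R$ and $-K_\cF\cdot C\le2$.
\end{proposition}
\begin{proof}
Rescale $\alpha$ so that $K_\cF\cdot\alpha=-2$. The kernel $k_0$ of $\delta$
on $k(V)$ is a proper subfield, algebraically closed in $k(V)$. Write
$k_0=k(T)$ for a variety $T$, and let $\Gamma\subset X_{k_0}$ be the generic
fibre over $T$ of the closure of the graph of $V\dashrightarrow T$. It is
geometrically integral of positive dimension, with function field $k(V)$.

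Let $L$ be an ample Cartier divisor on $X$ with $V\not\subset\Supp L$. For
$j\gg0$ the map $H^0(X,jL)\otimes_kk_0\to H^0(\Gamma,jL)$ is surjective. So,
with $N=h^0(\Gamma,jL)$, there are $f_1,\dots,f_N\in H^0(X,jL)\subset k(X)$
whose restrictions to $V$ are linearly independent over $k_0$. Their
Wronskian $\omega$ does not vanish on $V$. By Lemma \ref{l_wr}, the
$\Q$-Cartier divisor $\dv\omega+NjL+\binom N2K_\delta$ is effective, and it
does not contain $V$. Intersecting with $\alpha$ and dividing by $N$ gives
\[
h^0(\Gamma,jL)\le j\,L\cdot\alpha+1\qquad\text{for } j\gg0 .
\]
Hence $\Gamma$ is a curve and $\deg L|_\Gamma\le L\cdot\alpha$.

A general fibre over $T$ is therefore an integral curve $C\subset V$ with
$L\cdot C\le L\cdot\alpha$ for every ample $L$. Since $\NE(X)$ is dual to the
ample cone, $\alpha-[C]\in\NE(X)$. As $R$ is extremal, $[C]\in R$.

Generically $C$ is cut out in $V$ by elements of $k_0$, so $\delta$ is
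tangent to $C$. Since $C$ is general, $C\not\subset\Supp K_\delta$ and
$\delta|_C\ne0$. Thus $C$ is invariant and, if $\gamma$ is its geometric
genus, Proposition \ref{p_lift} with $M=K_\delta$ gives
$2\gamma-2\le K_\cF\cdot C<0$.
\end{proof}

To use log canonicity we need weighted blow ups on singular varieties, in the
following form.

\begin{lemma}\label{l_weights}
Let $(B,\fm)$ be the local ring of a variety at a non-generic point, let
$x_1,\dots,x_s$ generate $\fm$ and let $w_1,\dots,w_s$ be positive integers.

Then there is a positive multiple $v$ of a divisorial valuation centred at
$\fm$ such that $v(x_i)\ge w_i$ for all $i$ and
\[
v(\partial f/f)\ge\min\bigl\{v(\partial b),\ v(\partial x_i)-w_i\ \big|\
b\in B,\ 1\le i\le s\bigr\}
\]
for every $\partial\in\Der_kB$ and every rational function $f\neq0$.
\end{lemma}
\begin{proof}
Put $w=\prod w_i$ and $y_i=x_i^{w/w_i}$. On the normalised blow up of the
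ideal $(y_1,\dots,y_s)$, let $E$ be a component of the divisor which this
ideal defines. Let $v$ be the multiple of $\ord_E$ with $\min v(y_i)=w$. Then
$v(x_i)\ge w_i$, and the set $J$ of indices where equality holds is
non-empty, say $1\in J$.

Normalisation is finite, so $k(E)$ is finite over the field generated by the
residues of $B$ and of the $y_i/y_1$, $i\in J$. The differentials of these
residues therefore span $\Omega^1_{k(E)}$. Also $dx_1/x_1$ has non-zero
residue along $E$. By the residue sequence and Nakayama's lemma, the forms
$db$ ($b\in B$) and $dx_i/x_i$ ($i\in J$) generate $\Omega^1(\log E)$ at the
generic point of $E$. Write $df/f$ in terms of them and contract with
$\partial$.
\end{proof}

We now fix local generators of $\cF$. Let $\theta$ define $\cF$. Choose $m>0$
and a finite affine cover $X=\bigcup U_i$ such that $mK_\theta=\dv h_i$ and
$m\Delta=\dv g_i$ on $U_i$. Choose roots $\rho_i=h_i^{1/m}$ in an algebraic
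closure of $k(X)$, and let $U_i'$ be the normalisation of $U_i$ in
$k(X)(\rho_i)$. The cover $U'_i\to U_i$ is \'etale in codimension one, so
\[
\partial_i\coloneqq\rho_i\theta
\]
has neither zeros nor poles in codimension one on $U_i'$. In particular it is
a derivation of $\cO_{U_i'}$. Let $\Sigma_i\subset U_i'$ be the common zero
set of the functions $\partial_if$, $f\in\cO(U'_i)$. The union of the images
of the $\Sigma_i$ is McQuillan's singular locus, denoted $\sing^+\cF$ in
\cite{CS25}. The Lie derivative along $\partial_i$ induces an
$\cO_{\Sigma_i}$-linear endomorphism
\[
\Lambda_i\colon\Omega^1_{U_i'}|_{\Sigma_i}\to\Omega^1_{U_i'}|_{\Sigma_i},
\qquad df\mapsto d(\partial_if).
\]
Multiplying $\partial_i$ by a unit multiplies $\Lambda_i$ by that unit. Call
a point $\xi\in U_i'$, not necessarily closed, {\bf bad} if
\begin{enumerate}
\item[(a)] $g_i,\partial_ig_i,\dots,\partial_i^mg_i$ all vanish at $\xi$; or
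\item[(b)] $\xi\in\Sigma_i$ and $\Lambda_i$ is nilpotent on the fibre at $\xi$.
\end{enumerate}

\begin{lemma}\label{l_bad}
There are finitely many non-log canonical centres $T_j$ of $(\cF,\Delta)$
whose union contains the image of every bad point.
\end{lemma}
\begin{proof}
Condition (a) is closed, and (b) is constructible by generic freeness. So the
generic points of the closure of the bad set are bad. It is thus enough to
show that a bad point $\xi$ maps to the generic point of a non-log canonical
centre. We drop the index $i$ and let $(B,\fm)$ be the local ring at $\xi$.
Note that $\fm\ne0$. We claim that Lemma \ref{l_weights} yields $v$ with
\begin{equation}\label{e_bad}
v(\partial f/f)+v(g)/m>0\qquad\text{for all }f\ne0 .
\end{equation}

In case (a), take any generators of $\fm$ with weight $1$, and adjoin
$\partial^jg$ with weight $m+1-j$ for $0\le j\le m$. Then $v(g)\ge m+1$ and
$v(\partial f/f)\ge-1$.

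In case (b), $\partial B\subset\fm$, and $\partial$ is nilpotent on
$\fm/\fm^2\subset\Omega^1_B\otimes k(\xi)$. Choose generators
$x_1,\dots,x_s$ of $\fm$ with $\partial x_j\in(x_{j+1},\dots,x_s)+\fm^2$, and
put $w_j=s+j$. Elements of $\fm^2$ have value at least $2s+2$, so
$v(\partial x_j)\ge w_j+1$. Hence $v(\partial f/f)\ge1$, while $v(g)\ge0$.
This proves the claim.

The restriction of $v$ to $k(X)$ is $e\ord_E$, where $e>0$ and $E$ is a prime
divisor over $X$ centred at the image of $\xi$ (cf.
\cite[Lemma 2.45]{KM98}). There is $f\in k(X)^*$ with
$\ord_E(\theta f/f)=\ord_E\theta-\epsilon(E)$: take a uniformiser if $E$ is
not invariant, and a suitable unit if it is. For this $f$, by \eqref{e_disc},
the left hand side of \eqref{e_bad} is
$-e\,(a(E,\cF,\Delta)+\epsilon(E))$. So $a(E,\cF,\Delta)<-\epsilon(E)$.
\end{proof}

For a subvariety $W\subset X$, let $\NE_X(W)$ be the image of
$\NE(W)\to\NE(X)$. An ample divisor cuts out compact bases of these cones, so
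$\NE_X(W)$ is closed, and so is any finite sum of closed subcones of
$\NE(X)$.

\begin{theorem}\label{t_cone}
Let $X$, $\cF$ and $\Delta$ be as at the start of this section.

Then there are finitely many non-log canonical centres $T_j$ of
$(\cF,\Delta)$ and countably many invariant rational curves
$C_i\not\subset\sing^+\cF$ such that $0<-(K_\cF+\Delta)\cdot C_i\le2$ and
\[
\NE(X)=\NE(X)_{K_\cF+\Delta\ge0}+Z_{-\infty}+\sum_i\mathbb R_+[C_i],
\]
where $Z_{-\infty}$ is the closed cone $\sum_j\NE_X(T_j)$.
\end{theorem}
\begin{proof}
Take the $T_j$ from Lemma \ref{l_bad}. A closed convex cone containing no
line is the sum of its extremal rays, and there are only countably many
classes of curves. So it suffices to find a curve as in the statement on each
extremal ray $R=\mathbb R_+\alpha$ with $(K_\cF+\Delta)\cdot\alpha<0$ and
$\alpha\notin Z_{-\infty}$.

Let $W\subset X$ be a minimal subvariety with $\alpha\in\NE_X(W)$. It is not
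contained in any $T_j$. Moreover, for a $\Q$-Cartier divisor $L$ on $X$:
\begin{enumerate}
\item[$(*)$] if a positive multiple of $L$ has a non-zero section on some
variety which is finite and surjective over $W$, then $L\cdot\alpha\ge0$.
\end{enumerate}
Indeed, let $W_a\subsetneq W$ be the components of the image of the zero
locus. They contain all $L$-negative curves of $W$, so
$\NE_X(W)\subset\NE(X)_{L\ge0}+\sum\NE_X(W_a)$. Being extremal, $\alpha$ lies
in one of the summands, and by minimality of $W$ it lies in the first.

Consider only those $U_i$ which meet $W$. Let $X'$ be the normalisation of
their union in the field generated by the corresponding $\rho_i$. On $X'$ the
pullback of $K_\theta$ is Cartier, with local equations $\rho_i$. Let
$W'\subset X'$ be a subvariety mapping onto $W$, and let $(B,\fm)$ be the
local ring at its generic point. The $h_i/h_j$ are units at this point, so
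$X'$ is \'etale over each $U_i'$ there. Hence the $\partial_i$ are
derivations of $B$ which differ by the units $\rho_i/\rho_j$, and neither (a)
nor (b) holds at $\fm$. Fix one index, say $1$, and write
$\partial=\partial_1$ and $g=g_1$.

For $f\in B$ define the order of $f$ along the leaves by
\[
\nu(f)\coloneqq\inf\{l\ge0\mid\partial^lf\notin\fm\}\in\mathbb N\cup\{\infty\}.
\]
The Leibniz rule gives $\nu(ff')=\nu(f)+\nu(f')$ and, for units $u,c\in B$,
\begin{equation}\label{e_glue}
(u\partial)^l(cf)\equiv u^lc\,\partial^lf\pmod\fm
\qquad\text{for } l\le\nu(f).
\end{equation}
Let $G\ge0$ be a Cartier divisor on $X$, with local equations $f_a$ on open
sets which meet $W$. The number $\nu(G)\coloneqq\nu(f_a)$ does not depend on
$a$. If $l=\nu(G)$ is finite, then by \eqref{e_glue} the regular functions
$(\partial_i^lf_a)|_{W'}$ glue to a non-zero section of the pullback of
$G+lK_\theta$ to $W'$. By $(*)$,
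\begin{equation}\label{e_key}
(G+\nu(G)K_\cF)\cdot\alpha\ge0\qquad\text{whenever }\nu(G)<\infty .
\end{equation}
Since (a) fails, $\nu(m\Delta)\le m$. Comparing \eqref{e_key} for $G=m\Delta$
with $(m\Delta+mK_\cF)\cdot\alpha<0$, we obtain
\begin{equation}\label{e_neg}
K_\cF\cdot\alpha<0 .
\end{equation}

\medskip

Next we show that $\partial B\not\subset\fm$. Suppose otherwise. Since (b)
fails, $\Lambda_1$ has an eigenvalue $\lambda_1\neq0$ on
$\Omega^1_B\otimes k(W')$. Let $\widetilde W$ be the normalisation of $W'$ in
$k(W')(\lambda_1)$. Then $\lambda_i\coloneqq(\rho_i/\rho_1)\lambda_1$ is an
eigenvalue of $\Lambda_i$. By Cayley--Hamilton, $\Lambda_i$ satisfies a monic
equation over $\cO(\Sigma_i)$, so $\lambda_i$ is regular on the part of
$\widetilde W$ over $U_i$. The $\lambda_i$ thus form a non-zero section of
the pullback of $K_\theta$, contrary to $(*)$ and \eqref{e_neg}.

\medskip

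Finally, $\fp\coloneqq\{f\in B\mid\nu(f)=\infty\}$ is a prime ideal with
$\partial\fp\subset\fp$. Let $V\supset W$ be the subvariety of $X$ defined by
$\fp\cap\cO_{X,W}$. A Cartier divisor $G\ge0$ contains $V$ exactly when
$\nu(G)=\infty$. So $V\not\subset\Supp\Delta$ and, by \eqref{e_key} and
\eqref{e_neg}, $G\cdot\alpha\ge0$ whenever $G$ does not contain $V$.

The derivation induced by $\partial$ on $B/\fp$ is non-zero, and the fraction
field of $B/\fp$ is finite over $k(V)$. So there is $f\in\cO_{X,W}$ with
$\partial f\notin\fp$. Put
\[
\delta\coloneqq\theta/\theta(f)=\partial/\partial(f).
\]
On $U_1$, the divisor $mK_\delta$ has equation
$h_1\theta(f)^m=\partial(f)^m$, which is a unit of $\cO_{X,V}$. Hence
$V\not\subset\Supp K_\delta$, that is, $\delta$ generates $T_\cF$ at the
generic point of $V$. It is tangent to $V$ because $\partial\fp\subset\fp$.
From $\delta f=1$ we get $\delta|_V\ne0$ and $V\not\subset\sing^+\cF$.

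Proposition \ref{p_leaves} now gives an invariant rational curve $C$ through
a general point of $V$, with $[C]\in R$ and $-K_\cF\cdot C\le2$. It is
contained neither in $\sing^+\cF$ nor in $\Supp\Delta$. Thus
$\Delta\cdot C\ge0$ and $0<-(K_\cF+\Delta)\cdot C\le2$.
\end{proof}

\end{document}
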